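\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\numberwithin{equation}{section}

\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\zz{{\bf z}}
\def\rr{{\bf r}}
\def\uu{{\bf u}}
\def\rhat{\hat{\rr}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\grad{\nabla}
\def\loggrad{\nabla_{\log}}
\def\ee{\epsilon}
\def\vel{{\mathfrak n}}
\def\gauss{{\cal G}}
\def\curv{{\cal K}}
\def\crit{{\bf W}}
\def\SI{{\cal W}}
\def\M{{\cal M}}
\def\nbd{{\cal N}}
\def\exc{{\cal C}}
\def\main{{\cal A}}
\def\vbar{\bar{v}}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A short proof of the limit theorem for\\
two-dimensional quantum random walk}
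\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\noindent{\bf ABSTRACT:}
Baryshnikov, Brady, Bressler and Pemantle described the large-time
amplitudes of three families of planar quantum walks in terms of the
Gauss map and the curvature of a pole variety. We give a short proof of
their theorem and of the general result on rational generating
functions behind it. Cone points are handled by the same integration by
parts as ordinary points. Decay outside the feasible region follows
from one norm identity. The singular points of each family are read off
from two $3\times3$ determinants. The error terms improve, except on
one circle of velocities for the third family. There the published
error term is false, and we determine the correct one.

\section{Introduction}\label{sec:intro}

\subsection{Overview}

A quantum random walk~\cite{ADZ} moves a particle on $\Z^d$ by
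repeatedly applying a unitary matrix $U$ to its internal state, the
{\em chirality}, and then taking the step that the chirality
prescribes. Let $a_\rr$, with $\rr=(r,n)$, be the amplitude to move by
$r$ in $n$ steps between two given chiralities. The problem is to
estimate $a_\rr$ for large $n$ as a function of the velocity $v=r/n$.

One-dimensional asymptotics go back to~\cite{ABNVW}. In the plane the
problem was treated by Baryshnikov, Brady, Bressler and
Pemantle~\cite{BBBP}, using the generating function methods
of~\cite{PW}; see~\cite{PWM} for that theory and~\cite{BGPP} for more
examples. They considered three families of matrices, $S(t)$, $A(t)$
and $B(t)$. For each they showed that $a_\rr$ decays rapidly away from
the image $\gauss$ of a Gauss map, and that inside $\gauss$ it is
approximated by an explicit sum of terms of order $1/n$. These are
Theorems~4.2, 4.7 and~4.9 of~\cite{BBBP}, and they rest on the general
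Theorems~3.3 and~3.5 there. We reprove all five, with two corrections
described in Section~\ref{ss:results}.

\subsection{Methods}

Along smooth sheets of the pole variety we use partial fractions and
stationary phase. For a walk this is the usual Fourier
method~\cite{ABNVW,GJS,AVWW}, and nothing about it is new. The
difficulty in the theorem lies in three other places, and these are the
ones we simplify.

{\em Cone points.} In~\cite{BBBP} a singular point is straightened by a
theorem of Tougeron and then estimated by a dyadic decomposition due to
Gressman. Baryshnikov and Pemantle~\cite{BP} obtain finer information
at quadratic points from the homotopies of Atiyah, Bott and
G\aa rding~\cite{ABG} and from generalized Fourier transforms. We leave
the variety as it is. Its sheets are smooth in polar coordinates, so we
can discard a ball of radius $1/n$ and integrate by parts on the rest.
Estimates of this kind are familiar from conical dispersion relations
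on lattices; compare~\cite{Sch,HTY}.

{\em Decay.} A constant imaginary shift of the contour gives
exponential decay only outside the convex hull of $\gauss$; the
resulting bound is worked out by Cedzich, Joye, Werner and
Werner~\cite{CJWW}. We use a shift that varies from point to point.
That idea belongs to~\cite{ABG,BP}, where the theory of hyperbolicity
cones keeps the contour away from the poles. For a walk, the identity
$\|Uu\|=\|u\|$ does this directly, at smooth and singular points alike.

{\em Locating the singular points.} In~\cite{BBBP} this is done by
machine computation of Gr\"obner bases. We observe that a $4\times4$
matrix has rank at most two at a singular point, and we expand two of
its minors.

Apart from textbook analysis and the vanishing Euler characteristic of
the torus, the only outside result used is the method of stationary
phase.

\subsection{Results}\label{ss:results}

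Write the generating function as $G/H$ and put $\rhat=\rr/|\rr|$. The
approximation to $a_\rr$ is
\begin{equation}\label{eq:main}
\main(\rr):=\Bigl(\frac1{2\pi|\rr|}\Bigr)^{d/2}
\sum_{\zz\in\crit(v)}\zz^{-\rr}\,
\frac{-G(\zz)}{\rhat\cdot\loggrad H(\zz)}\,
\frac{e^{-i\pi\tau(\zz)/4}}{\sqrt{|\curv(\zz)|}}\,.
\end{equation}
The sum runs over the smooth poles on the unit torus whose normal
direction is $\rhat$, and $\curv$ and $\tau$ are the curvature and
signature there. For the three families we prove
$a_\rr=\main(\rr)+O(n^{-2})$, where~\cite{BBBP} has $O(n^{-3/2})$.
Outside $\gauss$ we prove exponential decay, where~\cite{BBBP} states
$O(n^{-N})$ for each $N$.

The first correction concerns a constant. At a point of $\crit(v)$ one
has $\loggrad H=\lambda\rhat$. In~\cite{BBBP} the scalar $\lambda$ is
treated as real, and the denominator is written $\pm|\loggrad H|$. In
general $\lambda$ is complex, and~\eqref{eq:main} records its phase and
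the overall sign.

The second correction concerns $B(t)$. Lemma~4.11 of~\cite{BBBP}
asserts that the feasible directions avoid the normal cones at the
singular points. In fact these cones correspond to a circle of
velocities in the interior of $\gauss$. Our $O(n^{-2})$ bound is for
sets that avoid this circle, as hypothesis~(ii) of their Theorem~3.5
also requires. On sets that meet it, we show that~\eqref{eq:main}
remains valid with error $O(n^{-5/4})$ and that this exponent cannot be
improved. Thus every set allowed in their Theorem~4.9 is covered, but
the error term stated there is false on the circle.

\subsection{Summary}

Section~\ref{sec:prelim} describes the pole set near a cone point and
collects the estimates for oscillating integrals.
Section~\ref{sec:general} proves the general asymptotic formula
(Theorem~\ref{th:general}) and the decay bound
(Theorem~\ref{th:decay}). Section~\ref{sec:app} deduces the main
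result, Theorem~\ref{th:main}. The final Section~\ref{ss:circle} treats
the exceptional circle and is not needed for anything before it.

\subsection{Table of notation}

\begin{tabular}{lll}
Notation & Meaning & Location\\ \hline
$\zz=(\xx,z)=e^{i\yy}$, $\yy=(\theta,\gamma)$ & space and time variables & Section~\ref{ss:QRW}\\
$R$ & the residue $-G/(zH_z)$ & Section~\ref{ss:QRW}\\
$h$, $h^\circ$ & $H(e^{i\yy})$ and its leading part & Section~\ref{ss:geom}\\
$\M$, $\SI$ & smooth and singular real zeros of $h$ & Section~\ref{ss:geom}\\
$\vel$, $\gauss$, $\crit(v)$ & Gauss map, its image, its fibers & Section~\ref{ss:geom}\\
$\curv$, $\tau$ & curvature and signature & Equation~\eqref{eq:curv}\\
$\exc$ & velocities normal to a singular cone & Section~\ref{ss:geom}\\
$E(\yy)$, $\Xi(\yy)$ & fixed vectors and their mean steps & Section~\ref{ss:decay}
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

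\subsection{Quantum random walks}\label{ss:QRW}

A walk is given by steps $v^{(1)},\ldots,v^{(k)}\in\Z^d$ and a
$k\times k$ unitary matrix $U$. Let $M$ be the diagonal matrix with
entries $\xx^{v^{(j)}}$. The $n$-step amplitudes for displacement $r$
are the entries of the coefficient of $\xx^r$ in $(MU)^n$. Hence
$F=\sum a_\rr\xx^rz^n$ is an entry of $(I-zMU)^{-1}$, and $F=G/H$ with
$H=\det(I-zMU)$ and $G$ a cofactor. We write $\zz=(\xx,z)=e^{i\yy}$
coordinatewise, with $\yy=(\theta,\gamma)$, and set
$T_0=(\R/2\pi\Z)^{d+1}$.

For real $\theta$ the matrix $MU$ is unitary. This has two
consequences. The first is {\em torality}:
\begin{equation}\label{eq:toral}
|x_1|=\cdots=|x_d|=1,\quad z\neq0,\quad H(\xx,z)=0
\quad\Longrightarrow\quad |z|=1 .
\end{equation}
The second concerns $R:=-G/(zH_z)$. At a simple root $z_0$ of
$H(\xx,\cdot)$, this is the coefficient of $(1-z/z_0)^{-1}$ in the
partial fraction expansion of $F$. By the spectral theorem it is an
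entry of a rank one orthogonal projection, so
\begin{equation}\label{eq:bounded}
|R|\le1 .
\end{equation}

\subsection{Geometry of the pole set}\label{ss:geom}

Now let $F=G/H$ be any quotient of Laurent polynomials
satisfying~\eqref{eq:toral}. Let $a_\rr$ be its Laurent coefficients on
$\{|x_j|=1,\ 0<|z|<1\}$. The entire function $h(\yy):=H(e^{i\yy})$ has
no zero with $\theta$ real and $\gamma$ non-real; we call any such
function {\em toral}.

At a real zero $\yy_0$, let $h^\circ$ be the lowest homogeneous term of
the Taylor series of $h$, and let $m$ be its degree. The zero is
{\em smooth} if $m=1$ and {\em singular} otherwise. It is {\em conical}
if $\grad h^\circ\neq0$ at every nonzero real zero of $h^\circ$. Smooth
zeros are trivially conical. The next lemma is a simple case of
localization for hyperbolic functions; compare~\cite{ABG}.

\begin{lem}[sheets]\label{lem:sheets}
Let $\yy_0$ be a conical zero of a toral function $h$.
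\begin{enumerate}
\item[(i)] $h^\circ(0,1)\neq0$. In particular $h_\gamma\ne0$ at a smooth zero.
\item[(ii)] For each $\omega\in S^{d-1}$, the polynomial
$h^\circ(\omega,\cdot)$ has $m$ distinct real roots.
\item[(iii)] The real zeros near $\yy_0$ form $m$ sheets
$\yy_0+\rho\,(\omega,\sigma_j(\rho,\omega))$, $\rho\geq0$, with $\sigma_j$
real analytic on $(-\ee,\ee)\times S^{d-1}$. On each sheet,
$\rho^{1-m}h_\gamma$ is analytic in $(\rho,\omega)$ and nonvanishing.
\end{enumerate}
\end{lem}

\begin{pf}
Take $\yy_0=0$. The function $\tilde h(\rho;\xi):=\rho^{-m}h(\rho\xi)$
is entire, and $\tilde h(0;\cdot)=h^\circ$.

(i) Suppose $h^\circ(0,1)=0$. Euler's identity gives
$h^\circ_\gamma(0,1)=0$, so some $\partial h^\circ/\partial\theta_l$ is
nonzero at $(0,1)$. The implicit function theorem yields an analytic
$g$ with $g(0)=0$ and $\tilde h(\gamma;g(\gamma)e_l,1)=0$. Thus
$h(f(\gamma)e_l,\gamma)=0$, where $f(\gamma)=\gamma g(\gamma)=O(\gamma^2)$.
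Either $f\equiv0$, or ${\rm Im}\,f$ takes both signs on a small
semicircle in the upper half plane. In both cases $f$ is real at some
non-real $\gamma$, contradicting torality.

(ii) By (i) and Hurwitz's theorem, $h^\circ$ is toral, being the limit
of $\tilde h(\rho;\cdot)$ as $\rho\downarrow0$. So the $m$ roots are
real. They are smooth zeros of $h^\circ$, and (i) applied to $h^\circ$
shows that they are simple.

(iii) Apply the implicit function theorem to
$\tilde h(\rho;\omega,\sigma)=0$ at these roots, listed in increasing
order. The solutions are real by torality, and
$\rho^{1-m}h_\gamma=\partial\tilde h/\partial\sigma\neq0$ on them. By
(i), $h(0,\cdot)$ vanishes to order exactly $m$, so Rouch\'e's theorem
leaves no other zeros near $\yy_0$.
\end{pf}

Let $\M$ and $\SI$ be the sets of smooth and singular zeros of $h$ in
$T_0$. By the lemma, $\M$ is locally the graph of a real analytic
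function $\gamma(\theta)$. The {\em Gauss map} is $\vel:=-\grad\gamma$.
The logarithmic gradient $\loggrad H=(x_1H_{x_1},\ldots,x_dH_{x_d},zH_z)$
then equals $zH_z\,(\vel,1)$ on $\M$. Put $\gauss:=\vel(\M)$ and
$\crit(v):=\vel^{-1}(v)$, identifying $\yy$ with $\zz$. In terms of the
Hessian $\gamma''$, the Gaussian curvature of $\M$ and the signature
are given by
\begin{equation}\label{eq:curv}
|\curv|=\frac{|\det\gamma''|}{(1+|\vel|^2)^{(d+2)/2}}\,,
\qquad \tau={\rm signature\ of\ }\gamma''.
\end{equation}

Let $\exc$ be the set of $v$ such that $(v,1)$ is normal to the real
cone $\{h^\circ=0\}$ of some singular point, at a point other than the
vertex. On a sheet at a conical point, $\vel=-\grad_\theta(\rho\sigma_j)$
is a smooth function of $(\rho,\omega)$ up to $\rho=0$. Its values at
$\rho=0$ lie in $\exc$, because the graph of $\rho\sigma_j(0,\omega)$ is
a sheet of the cone.

\subsection{Oscillating integrals}

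We use stationary phase in the following form~\cite[Theorems~7.7.1
and~7.7.6]{Hor}.

\begin{pr}\label{pr:phase}
Let $\Phi(\theta,v)$ be real and smooth. Let $b(\theta,v)$ be smooth
and vanish for $\theta$ outside a compact set $Q\subset\R^d$. Put
$I=\int e^{-in\Phi}b\,d\theta$ for real $n\ge1$. The following hold
uniformly for $v$ near $v_0$.
\begin{enumerate}
\item[(i)] If $\Phi(\cdot,v_0)$ has no critical point in $Q$, then
$I=O(n^{-N})$ for every $N$.
\item[(ii)] If $Q$ is a small enough neighborhood of a nondegenerate
critical point of $\Phi(\cdot,v_0)$, then $\Phi(\cdot,v)$ has a unique
critical point in $Q$, and
$$I=\Bigl(\frac{2\pi}{n}\Bigr)^{d/2}
\frac{b\,e^{-in\Phi}e^{-i\pi\tau/4}}{|\det\Phi''|^{1/2}}+O(n^{-d/2-1}).$$
The main term is evaluated at that point, and $\tau$ is the signature
of $\Phi''$ there.
\end{enumerate}
\end{pr}

The usual proof of part (i) also works at the vertex of a cone. Write
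$\theta=\rho\omega$ with $\omega\in S^{d-1}$.

\begin{lem}[nonstationary cone]\label{lem:cone}
Let $\phi$ and $b$ be smooth functions on $[0,\infty)\times S^{d-1}$,
with $\phi$ real and $b$ compactly supported. Suppose that
$\Phi=\rho\phi$ has $|\grad_\theta\Phi|\geq c>0$ on the support of $b$.
Then for $\alpha>0$,
$$\int_{\R^d}e^{-in\Phi}\rho^{\alpha-d}\,b\,d\theta=O(n^{-\alpha}).$$
The bound is uniform in a smooth compact family of such $\phi$ and $b$.
\end{lem}

\begin{pf}
Fix a smooth $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
Inserting the factor $\chi(n\rho)$ changes the integral by
$O(\int_{\rho<2/n}\rho^{\alpha-d}d\theta)=O(n^{-\alpha})$.

Say that a function has order $s$ if its $\theta$-derivatives of each
order $l\ge0$ are $O(\rho^{s-l})$. Smooth functions of $(\rho,\omega)$
have order $0$, and so does $\chi(n\rho)$, uniformly in $n$. Hence the
amplitude has order $\alpha-d$, and $X=\grad\Phi/|\grad\Phi|^2$ has
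order $0$ on its support. Integration by parts replaces an amplitude
$f$ by $(in)^{-1}{\rm div}(fX)$. This gains a factor $n^{-1}$ and lowers
the order by one. After $N>\alpha$ steps the integral is
$O(n^{-N}\int_{\rho>1/n}\rho^{\alpha-d-N}d\theta)=O(n^{-\alpha})$.
\end{pf}

\section{Results on multivariate generating functions}\label{sec:general}

\subsection{Asymptotics, with or without cone points}

\begin{thm}\label{th:general}
Let $F=G/H$ satisfy~\eqref{eq:toral}. Suppose that $\SI$ is finite,
that each $\yy_0\in\SI$ is conical, and that
$R=O(|\yy-\yy_0|^{\alpha-d})$ on $\M$ near each such point, for some
integer $\alpha>d/2$. Let $\nbd\subset\R^d\setminus\exc$ be compact,
with $\curv\neq0$ on $\crit(v)$ for every $v\in\nbd$. Then these sets
$\crit(v)$ are finite, and
$$a_\rr=\main(\rr)+O(n^{-d/2-1})+O(n^{-\alpha})$$
as $n\to\infty$, uniformly for $v=r/n\in\nbd$. The last term is absent
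if $\SI$ is empty.
\end{thm}

\begin{pf}
For all but finitely many $\xx$ on the unit torus, the nonzero roots of
$H(\xx,\cdot)$ are simple and have modulus one. Once $n$ exceeds a
bound depending only on the degrees of $G$ and $H$, partial fractions
show that the coefficient of $z^n$ in $F$ is the sum of $Rz^{-n}$ over
these roots. Taking the Fourier coefficient in $\theta$ gives
\begin{equation}\label{eq:integral}
a_\rr=(2\pi)^{-d}\int_\M R\,e^{-i\rr\cdot\yy}\,d\theta .
\end{equation}
Locally $\rr\cdot\yy=n\Phi$, where $\Phi=v\cdot\theta+\gamma(\theta)$.
Thus $\grad\Phi=v-\vel$ and $\Phi''=\gamma''$. By compactness it is
enough to treat $v$ near a given $v_0\in\nbd$.

Consider a sheet at a singular point. By Lemma~\ref{lem:sheets},
$\rho^{m-1}R$ is analytic in $(\rho,\omega)$, so the assumed bound
makes $\rho^{d-\alpha}R$ analytic too. Since $v_0\notin\exc$, the
gradient $v-\vel$ is bounded away from zero for small $\rho$ and $v$
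near $v_0$. Cut off to this range of $\rho$. Lemma~\ref{lem:cone}
bounds the contribution of the sheet by $O(n^{-\alpha})$.

What remains is supported in a compact part of $\M$. The critical
points for $v_0$ are the points of $\crit(v_0)$. They are nondegenerate
by~\eqref{eq:curv}, hence finite in number. A partition of unity and
Proposition~\ref{pr:phase} give the contribution
$$(2\pi n)^{-d/2}\sum_{\zz\in\crit(v)}\zz^{-\rr}R\,
|\det\gamma''|^{-1/2}e^{-i\pi\tau/4}+O(n^{-d/2-1}).$$
With $\ell=\sqrt{1+|v|^2}$ we have $|\rr|=n\ell$, and on $\crit(v)$ we
have $\rhat\cdot\loggrad H=\ell zH_z$ and
$|\det\gamma''|=\ell^{d+2}|\curv|$. The main term is therefore
$\main(\rr)$.
\end{pf}

\begin{unremark}
This contains the asymptotic statements in Theorems~3.3 and~3.5
of~\cite{BBBP}. Their directions range over compact subsets of
$\{n>0\}$. Their hypothesis that the residue form $G\,d\xx/H_z$ has
leading degree $\alpha>d/2$ gives our bound on $R$, and $\alpha$ may be
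rounded up to an integer because $\rho^{m-1}R$ is analytic. Our error
is then $O(|\rr|^{-(d+1)/2})$ in both cases. The remaining clause of
their Theorem~3.3 asserts exponential decay when $\rhat\cdot\uu>0$ for
some $\uu$ in the logarithmic domain of convergence. That is Cauchy's
inequality $|a_\rr|\le C_\uu e^{-\rr\cdot\uu}$.
\end{unremark}

\subsection{Exponential decay for walks}\label{ss:decay}

Return to an arbitrary walk. Let $\Lambda(\xi)$ be the diagonal matrix
with entries $\xi\cdot(v^{(j)},1)$, so that $zM=e^{i\Lambda(\yy)}$. For
a unit vector $u\in\C^k$ define the {\em mean step}
$\vbar(u):=\sum_j|u_j|^2v^{(j)}$. Then
$$\langle u,\Lambda(\xi)u\rangle=\xi\cdot(\vbar(u),1).$$
For $\yy\in T_0$ let $E(\yy):=\ker(I-e^{i\Lambda(\yy)}U)$. Let
$\Xi(\yy)$ be the convex hull of the mean steps of the unit vectors in
$E(\yy)$, and put $\Xi:=\bigcup_\yy\Xi(\yy)$.

\begin{thm}\label{th:decay}
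If $v_0\notin\Xi$, then there is a $c>0$ such that $a_\rr=O(e^{-cn})$
uniformly for $v$ near $v_0$.
\end{thm}

\begin{pf}
For each $\yy$, separate $v_0$ from $\Xi(\yy)$ by an affine function.
This gives $\xi\in\R^{d+1}$ with
\begin{equation}\label{eq:sep}
\xi\cdot(v_0,1)<0,\qquad
\langle u,\Lambda(\xi)u\rangle>0\ \mbox{ for all unit }u\in E(\yy).
\end{equation}
The pairs $(\yy,u)$ with $u$ a unit vector in $E(\yy)$ form a compact
set, so the same $\xi$ works near $\yy$. The conditions are convex in
$\xi$. A partition of unity therefore gives a smooth field $\xi(\yy)$
satisfying~\eqref{eq:sep} on all of $T_0$. The fields
$\xi_s:=(1-s)e_{d+1}+s\xi$, $0\le s\le1$, all satisfy the second
condition.

We claim that for small $\ee>0$ none of the tori
$\{\yy+i\ee\xi_s(\yy)\}$ meets a zero of $h$. At such a zero there is a
unit vector $u$ with $e^{i\Lambda(\yy)}Uu=e^{\ee\Lambda(\xi_s)}u$. The
left side has norm one, so
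$$\bigl\langle u,(e^{2\ee\Lambda(\xi_s)}-I)u\bigr\rangle=0 .$$
If this happens for arbitrarily small $\ee$, divide by $2\ee$ and pass
to a convergent subsequence of $(\yy,s,u)$. The limit is a unit vector
$u\in E(\yy)$ with $\langle u,\Lambda(\xi_s(\yy))u\rangle=0$, which is
impossible.

Fix such an $\ee$. Cauchy's formula expresses $(2\pi)^{d+1}a_\rr$ as
the integral of $F(e^{i\zeta})e^{-i\rr\cdot\zeta}d\zeta$ over the torus
with $s=0$. By Stokes' theorem we may use the torus with $s=1$ instead.
There $F$ is bounded and
$|e^{-i\rr\cdot\zeta}|=e^{\ee n\,\xi\cdot(v,1)}\le e^{-cn}$ for $v$
near $v_0$.
\end{pf}

The sets $\Xi(\yy)$ are found by first order perturbation theory.

\begin{lem}\label{lem:compress}
At a zero $\yy\in T_0$ of $h$, let $\Lambda_E(\xi)$ be the compression
of $\Lambda(\xi)$ to $E=E(\yy)$. Then $h^\circ$ is a nonzero multiple
of $\det\Lambda_E$. Consequently $\yy$ is singular exactly when
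$\dim E\geq2$, and $\Xi(\yy)=\{\vel(\yy)\}$ when $\yy$ is smooth.
\end{lem}

\begin{pf}
With $W=e^{i\Lambda(\yy)}U$, we have
$h(\yy+\xi)=\det\bigl(I-W-i\Lambda(\xi)W+O(|\xi|^2)\bigr)$. Since $W$
is unitary, $I-W$ is the direct sum of zero on $E$ and an invertible
map on $E^\perp$. Expanding in blocks gives
$C\det\Lambda_E(\xi)+O(|\xi|^{\dim E+1})$ with $C\ne0$. The first term
is not identically zero, because $\Lambda_E(0,1)=I$. If $E$ is spanned
by one unit vector $u$, then $\grad h$ is a multiple of $(\vbar(u),1)$,
so $\vbar(u)=\vel(\yy)$.
\end{pf}

\section{Application to the three planar families}\label{sec:app}

Take $d=2$ and $M={\rm diag}(x_1,x_1^{-1},x_2,x_2^{-1})$. Consider the
orthogonal matrices
$$C=\begin{pmatrix}p&p&q&q'\\-p&p&-q'&q\\q&-q'&-p&p\\-q'&-q&p&p\end{pmatrix},
\qquad
B=\begin{pmatrix}p&p&q&q\\-p&p&-q&q\\-q&q&p&-p\\-q&-q&p&p\end{pmatrix},$$
whose parameters are positive and whose rows have length one. For
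$0<t<1$, the values $p=\sqrt{t/2}$ and $q=q'=\sqrt{(1-t)/2}$ give
$C=S(t)$ and $B=B(t)$. For $0<t<1/\sqrt3$, the values $p=q=t$ and
$q'=\sqrt{1-3t^2}$ give $C=A(t)$.

\begin{thm}\label{th:main}
Let $U$ be $S(t)$, $A(t)$ or $B(t)$, and fix the initial and final
chiralities. The set $\exc$ is empty for the first two families. For
$B(t)$ it is the circle of radius $\kappa:=\sqrt{(1-t)/(4-2t)}$ about
the origin.
\begin{enumerate}
\item[(i)] Let $\nbd$ be compact and disjoint from $\exc$, with
$\curv\ne0$ on $\crit(v)$ for every $v\in\nbd$. Then
$a_\rr=\main(\rr)+O(n^{-2})$ uniformly for $v\in\nbd$.
\item[(ii)] Let $\nbd$ be closed and disjoint from $\gauss$. Then for
some $c>0$, $a_\rr=O(e^{-cn})$ uniformly for $v\in\nbd$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lem:SA}
For $U=C$ there are no singular points.
\end{lem}

\begin{lem}\label{lem:B}
For $U=B(t)$ there are four singular points. At each of them $h^\circ$
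is a nonzero multiple of $\gamma^2-\kappa^2|\theta|^2$. The disk
$|v|\le\kappa$ lies in the interior of $\gauss$.
\end{lem}

\begin{pf}[Proof of Theorem~\ref{th:main}]
The lemmas show that all singular points are conical, and they identify
$\exc$. By~\eqref{eq:bounded} we may take $\alpha=2$ in
Theorem~\ref{th:general}, which proves (i).

For (ii) we show that $\Xi\subseteq\gauss$. Smooth points contribute
only points of $\gauss$, by Lemma~\ref{lem:compress}. At a singular
point of $B(t)$, the same lemma gives
$\det(\Lambda_E(\theta,0)+\gamma I)=\gamma^2-\kappa^2|\theta|^2$. So
$\Lambda_E(\theta,0)$ has eigenvalues $\pm\kappa|\theta|$, and
$\theta\cdot\vbar(u)\le\kappa|\theta|$ for every real $\theta$ and unit
$u\in E$. Hence $\Xi(\yy)$ lies in the disk $|v|\le\kappa$, and so in
$\gauss$. Since $a_\rr=0$ for $|v|>1$, Theorem~\ref{th:decay} and
compactness finish the proof.
\end{pf}

By Lemma~\ref{lem:compress}, the matrix $U-(zM)^{-1}$ has rank at most
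two at a singular point. Let $\Delta_1$ be $z$ times its minor with row
2 and column 1 deleted. Let $\Delta_2$ be $z$ times its minor with row
4 and column 3 deleted. Both must vanish there.

\subsection{The families $S(t)$ and $A(t)$}

\begin{pf}[Proof of Lemma~\ref{lem:SA}]
Expanding the minors and using $2p^2+q^2+q'^2=1$ gives
\begin{align*}
\Delta_1&=-2qq'\cos\theta_2+2ip\,(p\sin\theta_2-\sin\gamma),\\
\Delta_2&=2p\,(\cos\gamma-p\cos\theta_1)+2iqq'\sin\theta_1 .
\end{align*}
If $\Delta_1=0$, then $\cos\theta_2=0$ and $\sin^2\gamma=p^2$. If
$\Delta_2=0$, then $\sin\theta_1=0$ and $\cos^2\gamma=p^2$. Both cannot
hold, since $2p^2<1$.
\end{pf}

\subsection{The family $B(t)$}

\begin{pf}[Proof of Lemma~\ref{lem:B}]
This time
\begin{align*}
\Delta_1&=2p\,(\cos\gamma-p\cos\theta_2)+2iq^2\sin\theta_2,\\
-\Delta_2&=2p\,(\cos\gamma-p\cos\theta_1)+2iq^2\sin\theta_1 .
\end{align*}
With $\gamma_0:=\arccos p$, the common zeros are $(0,0,\pm\gamma_0)$
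and $(\pi,\pi,\pi\pm\gamma_0)$.

The principal minors of $B$ of orders 1 and 3 equal $p$, and
$\det B=1$. Those of order 2 equal $t$ for the index sets $\{1,2\}$ and
$\{3,4\}$, and equal $1/2$ otherwise. Writing $c_j=\cos\theta_j$, we
get $H=z^2L$ with
\begin{equation}\label{eq:L}
L=4\cos^2\gamma-4p\,(c_1+c_2)\cos\gamma+2c_1c_2+2t-2 .
\end{equation}
The maps $\yy\mapsto-\yy$ and $\yy\mapsto\yy+(\pi,\pi,\pi)$ preserve
$L$ and permute the four points transitively. So it suffices to expand
at $(0,0,\gamma_0)$. With $\rho=|\theta|$, $X=\cos\gamma-p$ and
$\delta=\gamma-\gamma_0$,
\begin{align*}
L&=4X^2+2p\rho^2X-(1-t)\rho^2+O(\rho^4)\\
 &=(4-2t)(\delta^2-\kappa^2\rho^2)+2p\sin\gamma_0\;\delta\,(2\delta^2-\rho^2)
 +O(\rho^4+\delta^4).
\end{align*}
This identifies $h^\circ$. It also shows that the two sheets are
\begin{equation}\label{eq:sheets}
\delta=\pm\kappa\rho+\beta\rho^2+O(\rho^3),\qquad
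\beta:=\tfrac14(1-2\kappa^2)\cot\gamma_0>0 .
\end{equation}
By symmetry, the coefficient of $\rho^2$ is also $\beta$ at
$(\pi,\pi,\pi+\gamma_0)$, and it is $-\beta$ at the other two points.

It remains to place the disk inside $\gauss$. Since $L$ is even in
$\gamma$, a zero with $\sin\gamma=0$ would have $h_\gamma=0$. It would
then be singular by Lemma~\ref{lem:sheets}, so no such zero exists.
Thus for each $\theta$, two of the four roots $\gamma$ lie in
$(0,\pi)$. Let $\gamma^+(\theta)$ be the larger one. It is smooth on
the two-torus except at $(0,0)$ and $(\pi,\pi)$. Near these points
$\grad\gamma^+=(\kappa\pm2\beta\rho)\omega+O(\rho^2)$, with the upper
sign at $(0,0)$ and the lower sign at $(\pi,\pi)$.

Let $|v|\le\kappa$, and consider the field $v+\grad\gamma^+$ on small
circles about the two points. About $(0,0)$ it points outward, so it
has index 1. About $(\pi,\pi)$ it points outward if $|v|<\kappa$, and
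it has positive inner product with $v$ if $|v|=\kappa$. Its index there
is 1 or 0. The total is not the Euler characteristic of the torus,
which is 0. So the field vanishes somewhere outside the two circles,
that is, $v\in\gauss$. The indices on these circles do not change when
$v$ is perturbed slightly, so $v$ is interior to $\gauss$.
\end{pf}

This completes the proof of Theorem~\ref{th:main}.

\subsection{The exceptional circle}\label{ss:circle}

\begin{thm}\label{th:circle}
Let $U=B(t)$, and let $\nbd$ be compact with $\curv\neq0$ on $\crit(v)$
for every $v\in\nbd$. Then $a_\rr=\main(\rr)+O(n^{-5/4})$ uniformly for
$v\in\nbd$, even if $\nbd$ meets $\exc$. For $t=6/7$, the set
$\nbd=\{(1/4,0)\}$ satisfies the hypothesis and lies in the interior of
$\gauss$, and for some pair of chiralities the error is not
$o(n^{-5/4})$.
\end{thm}

\begin{pf}
{\em The upper bound.} Take $v$ near $v_0\in\nbd\cap\exc$. In the proof
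of Theorem~\ref{th:general}, only the estimate on a sheet at a singular
point $\yy_0$ changes. By~\eqref{eq:sheets}, that sheet contributes
$(2\pi)^{-2}e^{-i\rr\cdot\yy_0}$ times
$$\int_0^\infty\!\!\int_{S^1}e^{-in\rho\phi}R\,\chi(\rho)\,\rho\,d\omega\,d\rho,
\qquad \phi=\pm\kappa+v\cdot\omega+\beta'\rho+O(\rho^2).$$
Here $|\beta'|=\beta$, and $\chi$ is an even cutoff of small support,
equal to 1 near 0. Both $\phi$ and $R$ are analytic across $\rho=0$.

For $\rho=0$ and $v=v_0$, the gradient of $\rho\phi$ vanishes only at
$\omega=\mp v_0/\kappa$. By Lemma~\ref{lem:cone} we may cut off to a
short arc about this point, with error $O(n^{-2})$. On the arc, $\phi$
has one critical point $\omega_*(\rho,v)$, with second derivative near
$\pm\kappa$. Proposition~\ref{pr:phase}, with large parameter $n\rho$,
evaluates the inner integral up to $O((n\rho)^{-3/2})$. This error
bound is trivially valid for $n\rho\le1$ as well. The double integral
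is therefore
\begin{equation}\label{eq:radial}
n^{-1/2}\int_0^\infty\rho^{1/2}\,b(\rho,v)\,e^{-in\psi(\rho,v)}\,d\rho
+O(n^{-3/2}),\qquad \psi=\rho\,\phi|_{\omega=\omega_*},
\end{equation}
with $b$ smooth and supported in a small interval about $0$. Since
$\psi(\rho,v_0)=\beta'\rho^2+O(\rho^3)$, the function $\psi$ has one
critical point $\rho_*(v)$ in that interval. It is nondegenerate, and
$\rho_*(v_0)=0$. This part of the sheet contains a point of $\crit(v)$
exactly when $\rho_*>0$.

Write $\rho_+^{1/2}=(\rho_*)_+^{1/2}+f(\rho)$, where $x_+=\max(x,0)$,
and extend the integral in~\eqref{eq:radial} to the whole line. Apply
Proposition~\ref{pr:phase} to the constant part. It vanishes if
$\rho_*\le0$. Otherwise it gives the corresponding term of
$\main(\rr)$, up to $O(n^{-2})$. Indeed, under successive stationary
phase in $\omega$ and $\rho$, the Hessian determinants multiply and the
signatures add.

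The function $f$ is nondecreasing, with $|f|\le s^{1/2}$ for
$s=|\rho-\rho_*|$. The range $s\le n^{-1/2}$ contributes $O(n^{-3/4})$
to the integral. On the rest $|\psi'|\asymp s$, and integration by
parts gives the bound
$$O(n^{-1})\Bigl[n^{1/4}+\int_{s>n^{-1/2}}
\Bigl(\frac{f'}{s}+\frac{|f|}{s^2}\Bigr)d\rho\Bigr]=O(n^{-3/4}).$$
Here a second integration by parts reduces the term $f'/s$ to the other
two. With the factor $n^{-1/2}$ in~\eqref{eq:radial}, this proves the
upper bound.

\smallskip
{\em The example satisfies the hypothesis.} Let $t=6/7$, so that
$\kappa=1/4$, and let $v_0=(1/4,0)$. By Lemma~\ref{lem:B}, $v_0$ is
interior to $\gauss$. With $w=p^{-1}\cos\gamma$, equation~\eqref{eq:L}
gives $L/2=(c_1-tw)(c_2-tw)+(1-t)(tw^2-1)$ and
$$\vel=\frac{\bigl((c_2-tw)\sin\theta_1,\ (c_1-tw)\sin\theta_2\bigr)}
{2p\,(2w-c_1-c_2)\sin\gamma}\,.$$
At a point of $\crit(v_0)$ we have $\vel_2=0$, which leaves two cases.

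Suppose $c_1=tw$. Then $c_1^2=t$, and $\M$ contains the line through
the point in the $\theta_2$ direction. On that line $\vel_2=0$ and
$\vel_1=\pm\sqrt{1-t}\,(c_2-c_1)/(2-t-c_1c_2)$, which has nonzero
derivative in $c_2$. When $c_2^2=1$ we get
$|\vel_1|=\sqrt{1-t}/(2\pm\sqrt t)\neq1/4$. Hence $\sin\theta_2\ne0$ at
our point, and $\det\gamma''=-(\partial\vel_1/\partial\theta_2)^2\ne0$.

Suppose $c_1\ne tw$. Then $\sin\theta_2=0$, and by symmetry we may take
$\theta_2=0$. The Hessian is diagonal, with
$\partial\vel_2/\partial\theta_2\ne0$. Since $\vel_1\neq0$, we have
$tw\ne1$, and $w$ is a local coordinate on the curve $\theta_2=0$.
Solving $L=0$ there gives $1-c_1=t(w-1)^2/(1-tw)$. Therefore
$$\vel_1^2=\frac{(2-t-tw^2)(1-tw)^2}{(2-tw^2)(2-t-tw)^2},\qquad
1-16\vel_1^2=\frac{3(w-1)P(w)}{(7-3w^2)(4-3w)^2},$$
where $P=135w^3-177w^2-168w+224$. Now $P(1)=14$. A multiple root of $P$
would be rational, but $P'/3$ has discriminant $4\cdot11041$, which is
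not a square. So the zeros of $1-16\vel_1^2$ are simple, and
$\partial\vel_1/\partial\theta_1\ne0$. In both cases $\curv\ne0$.

\smallskip
{\em The lower bound.} Sum over the four diagonal pairs of chiralities.
This replaces $R$ by the trace of a rank one projection, which is 1. At
$v=v_0$ the two sheets at $\yy_0$ then have
$b(0)=\sqrt{2\pi/\kappa}\,e^{\mp i\pi/4}$, and these values have
positive sum. We use the endpoint form of stationary phase~\cite{Erd}.
It states that if $\psi=\beta'\rho^2+O(\rho^3)$ has no other critical
point on the support of $b$, then the integral in~\eqref{eq:radial} is
$\frac12\Gamma(\frac34)\,b(0)\,(i\beta'n)^{-3/4}+o(n^{-3/4})$.

Take $\rr=(2l,0,8l)$ and add the contributions of the four singular
points. The summed error is
$$C\,n^{-5/4}\cos(n\gamma_0+3\pi/8)+o(n^{-5/4}),\qquad C>0 .$$
If the cosine tended to zero, then $e^{16il\gamma_0}$ would tend to
$e^{i\pi/4}$. But the powers of a complex number of modulus one can
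converge only to~1. So at least one diagonal entry has an error that is
not $o(n^{-5/4})$.
\end{pf}

\end{document}
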